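\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Trop}{Trop}

\title[Realizations of rigid graphs of bounded treewidth]
{Counting realizations of rigid graphs\\ of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the number of complex realizations of a Laman graph with $n$
vertices and treewidth $k$, in the plane or on the sphere, can be computed with
$2^{O(k\log k)}n$ arithmetic operations. The same holds for cross-ratio degrees.
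This gives a subexponential algorithm for planar Laman graphs and a formula for
the number of realizations of a graph glued from two pieces along any set of at
least three vertices.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a graph with $n\geq3$ vertices and $2n-3$ edges. Its \emph{Laman
number} is the number of solutions in $(\C^2)^n$, up to translation and
rotation, of the system
\[
  (x_u-x_v)^2+(y_u-y_v)^2\ =\ \lambda_{uv}\qquad\text{for each edge } uv,
\]
where the $\lambda_{uv}$ are general. It is nonzero exactly when $G$ is
minimally rigid, that is, a Laman graph. The \emph{spherical Laman number}
counts realizations on the complex sphere, up to rotation.

Let $S_1,\dotsc,S_{n-3}$ be four-element subsets of an $n$-element set. Their
\emph{cross-ratio degree} is the number of configurations of $n$ distinct points
on $\P^1$, up to projective equivalence, in which these quadruples have given
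general cross-ratios.

Borcea and Streinu~\cite{BoSt} gave bounds for Laman numbers. Capco, Gallet,
Grasegger, Koutschan, Lubbes, and Schicho~\cite{CGG} used tropical geometry to
find a recursion that computes them. There are also recursions for the
sphere~\cite{GGS} and for cross-ratio degrees~\cite{Go,Si}. These sum over
partitions of the whole set of edges or points, and they take exponential time.
Grasegger, El~Hilany, and Lubbes~\cite{GEL} found a way to divide the problem.
When $G$ splits into two suitable pieces along three vertices, two of them
adjacent, its Laman number is a bilinear expression in invariants of the pieces.
A spherical version is in~\cite{GGLS}. This leaves the problem of treating larger
separating sets, and of deciding whether Laman numbers can be computed in
polynomial time for graphs that can be cut up completely along small sets.

We solve both problems. Our main result, Theorem~\ref{T:main}, computes each of
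the three numbers above with
\[
   2^{O(k\log k)}\, n
\]
arithmetic operations, where $k$ is the treewidth. For planar graphs the running
time is $2^{O(\sqrt n\log n)}$. To our knowledge, neither a polynomial algorithm
for every bounded treewidth nor a subexponential algorithm for planar graphs was
known.

In Section~1 we view each system as the intersection of a linear space with a
coset of a subtorus and count its tropical solutions. The tropical approach is
that of~\cite{CGG,CDT,Go}, and the use of rapidly increasing weights
follows~\cite{AEP,CDT}. Section~2 contains the new step. Each length in a
tropical solution has the order of magnitude of exactly one equation, and it
suffices to remember whether that equation comes before, within, or after a given
piece of the graph. In Section~3 we deduce the bound for planar graphs, the
gluing formula, and a rationality theorem for periodic families.

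\section{The geometry of realization numbers}

Let $V$ be a set with $n\geq3$ elements. We describe two kinds of systems on $V$
and then count their solutions together.

\subsection{Realizations in the plane}

A \emph{distance system} is a list $S_1,\dotsc,S_N$ of $N=2n-3$ two-element
subsets of $V$. In the coordinates $z=x+iy$ and $w=x-iy$, the equation for
$S_m=\{u,v\}$ is
\begin{equation}\label{Eq:distance}
   (z_u-z_v)(w_u-w_v)\ =\ \lambda_m\,,
\end{equation}
and rotations act by $(z,w)\mapsto(sz,s^{-1}w)$. Let $X$ be the space of $(z,w)$
in which the $z_u$ are distinct and the $w_u$ are distinct, modulo translations
and rotations. It has dimension $N$. The omitted realizations form a family of
smaller dimension, so they do not occur for general $\lambda$. Thus the Laman
number is the degree of the map $X\to(\C^\times)^N$ given by~\eqref{Eq:distance}.

A \emph{dendrogram} on a set $S$ is a rooted tree with leaves $S$ whose interior
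vertices have at least two children and carry real heights that increase away
from the root. It is determined by the heights $h(u,v)$ of the vertices where
pairs of leaves separate. We regard it as a metric tree with an infinite ray at
the root and an infinite leg for each leaf.

For distance systems, a \emph{configuration} on $S$ is a pair $(h,h')$ of
dendrograms, modulo $(h,h')\sim(h+c,h'-c)$ for $c\in\R$. Its \emph{levels} are
the values of $h$ and of $-h'$. It is \emph{generic} if it has $2|S|-2$ distinct
levels, and then its \emph{gaps} are the $2|S|-3$ intervals between consecutive
levels. Its \emph{type} consists of the two trees and the order of the levels.
A type on $S_m=\{u,v\}$ has one gap, and we call it \emph{admissible} if
$h(u,v)>-h'(u,v)$.

\subsection{Cross-ratios}

A \emph{cross-ratio system} is a list $S_1,\dotsc,S_N$ of $N=n-3$ four-element
subsets of $V$. Having ordered $S_m$ as $(a,b,c,d)$, we write its equation as
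\begin{equation}\label{Eq:cross}
   \frac{(z_a-z_b)(z_c-z_d)}{(z_a-z_c)(z_b-z_d)}\ =\ \lambda_m\,.
\end{equation}
Here we set $X:=M_{0,n}$, which has dimension $N$. The cross-ratio degree is the
degree of the map $X\to(\C^\times)^N$ given by~\eqref{Eq:cross}.

For these systems, a \emph{configuration} on $S$ is a metric tree with infinite
legs labeled by $S$ and with all vertices of valence at least three. It is
\emph{generic} if it is trivalent. Then its \emph{type} is the underlying tree
and its \emph{gaps} are the $|S|-3$ bounded edges. A type on $S_m$ has one gap,
and we call it \emph{admissible} if that gap separates $a,b$ from $c,d$.

The spherical Laman number of $G$ is the degree of the cross-ratio system with
two elements $v,v'$ for each vertex $v$ and the quadruple $\{u,u',v,v'\}$ for
each edge $uv$~\cite{GGS}. We therefore need not treat the sphere separately.

\subsection{Ranked types}

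From now on a \emph{system} is one of either kind. Its \emph{degree} is that of
$X\to(\C^\times)^N$, taken to be zero if this map is not dominant.

In both cases, a generic configuration is a type together with arbitrary positive
lengths for its gaps, and a type on $V$ has $N$ gaps. A configuration on $S$
restricts to $S'\subset S$ by deleting legs. If it is generic of type $\tau$,
then its restriction is generic of a type $\tau|_{S'}$ depending only on $\tau$.
Each gap of $\tau|_{S'}$ is a union of gaps of $\tau$, which we call its
\emph{parts}. Distinct gaps have disjoint sets of parts. Some gaps of $\tau$ may
not be a part of any gap of $\tau|_{S'}$.

The left sides of~\eqref{Eq:distance} and~\eqref{Eq:cross} are master functions,
that is, Laurent monomials in linear forms. Taking all these differences as
coordinates embeds $X$ in a torus as a linear space modulo scaling, and the
equations then cut $X$ by a coset of a subgroup~\cite[\S1.2]{BS}. The tropical
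variety $\Trop(X)$ is the space of configurations on $V$. All of its
multiplicities are $1$, and the lengths of the gaps are lattice coordinates on
the cone of each type~\cite{AK,GM}.

For $\omega\in\R_{>0}^N$, a \emph{tropical solution} is a point of $\Trop(X)$
that maps to $\omega$. This is a configuration whose restriction to each $S_m$ is
generic and admissible, with gap of length $\omega_m$. On the cone of a type
$\tau$ for which all $\tau|_{S_m}$ are admissible, the equations read
$A_\tau g=\omega$. Here $g$ is the vector of lengths, and row $m$ of $A_\tau$ is
the indicator vector of the parts of the gap of $\tau|_{S_m}$.

Suppose that $\omega$ is general. As there are finitely many cones, every
tropical solution is generic and its matrix $A_\tau$ is invertible. In
particular, there are finitely many tropical solutions. The formula of Sturmfels
and Tevelev~\cite[Thm.~1.1]{ST} expresses the degree of a dominant, generically
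finite monomial map as the sum, over a general tropical fiber, of multiplicities
times lattice indices. Here it says that
\begin{equation}\label{Eq:ST}
   \text{degree}\ =\ \sum_{\text{tropical solutions}}|\det A_\tau|\,.
\end{equation}
If the map is not dominant, then the image of $\Trop(X)$ has dimension less than
$N$ and both sides vanish.

We take $\omega$ general with $\omega_{m+1}\geq\Lambda\omega_m$ for all $m$,
where $\Lambda$ is sufficiently large. These numbers appear only in the proofs,
and never in the algorithm.

When the gaps of a type carry integers, called \emph{ranks}, we give each gap of
a restriction the largest rank of its parts.

\begin{definition}
A \emph{ranked type} is a type $\tau$ on $V$, with a bijection from its gaps to
the ranks $1,\dotsc,N$, such that each $\tau|_{S_m}$ is admissible and its gap
has rank $m$.
\end{definition}

\begin{proposition}\label{P:ranked}
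Tropical solutions are in bijection with ranked types, and their number is the
degree of the system. In any restriction of a tropical solution, a gap of rank
$m$ has length between $\omega_m/2$ and $2\omega_m$.
\end{proposition}

\begin{proof}
Consider a tropical solution of type $\tau$, and let $U_m$ be the set of gaps
occurring in the first $m$ rows of $A_\tau$. These have length at most
$\omega_m$, and $|U_m|\geq m$ as $A_\tau$ is invertible.

Suppose that $|U_m|>m$. Then fewer than $N-m$ columns lie outside $U_m$, so a
nontrivial integer combination of the last $N-m$ rows is supported on $U_m$.
There are finitely many matrices $A_\tau$, so its coefficients $c_j$ may be
bounded independently of $\omega$, and
\[
   \Bigl|\sum_{j>m}c_j\omega_j\Bigr|\ \leq\ C\omega_m
\]
with $C$ independent of $\omega$. This is impossible for large $\Lambda$, since
the last nonzero term dominates the sum.

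Thus $|U_m|=m$ for all $m$. Giving rank $m$ to the gap in $U_m\setminus U_{m-1}$
makes $\tau$ a ranked type.

Conversely, the matrix $A_\tau$ of a ranked type is unitriangular when its
columns are ordered by rank. Solving $A_\tau g=\omega$ gives the gap of rank $m$
the length $\omega_m$ plus a fixed integer combination of
$\omega_1,\dotsc,\omega_{m-1}$. For large $\Lambda$ this is a tropical solution,
and the stated estimate holds. The estimate recovers the ranks from the lengths,
so the two constructions are inverse to each other. Finally, every determinant
in~\eqref{Eq:ST} is $\pm1$.
\end{proof}

\begin{example}
Let $G$ be the triangle with edges $S_1=12$, $S_2=13$, and $S_3=23$. One tropical
solution is
\[
\begin{array}{lll}
  h(1,2)=0,& h(1,3)=0,& h(2,3)=\omega_3-\omega_1,\\[3pt]
  h'(1,2)=\omega_1,& h'(1,3)=\omega_2,& h'(2,3)=\omega_1.
\end{array}
\]
Its levels are $-\omega_2<-\omega_1<0<\omega_3-\omega_1$, and its gaps have ranks
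$2,1,3$, in that order. The gap of its restriction to $S_2$ is $[-\omega_2,0]$,
whose parts have ranks $2$ and $1$. Exchanging $h$ and $h'$ gives the other
solution, in agreement with the two mirror images of a triangle.
\end{example}

\section{The combinatorics of realization numbers}

A \emph{tree decomposition} of a system is a tree whose nodes $t$ carry
\emph{bags} $B_t\subset V$, such that each $S_m$ lies in some bag and the nodes
whose bags contain a given element form a nonempty subtree. The \emph{treewidth}
is the least possible value of $\max_t|B_t|-1$. It equals the treewidth of the
graph on $V$ obtained by making each $S_m$ a clique.

\begin{theorem}\label{T:main}
The degree of a system on $n$ elements with treewidth at most $k$, where
$k\geq2$, can be computed with $2^{O(k\log k)}n$ arithmetic operations on
integers of $O(nk^2\log k)$ bits. In particular, this holds for the Laman number
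and the spherical Laman number of a graph of treewidth at most $k$.
\end{theorem}

We first cut a ranked type into pieces, one for each bag, and then replace its
$N$ ranks by three colors.

\subsection{Atlases}

Call a rooted tree decomposition \emph{nice} if every bag has at least three
elements and each node $t$ is one of the following.
\begin{itemize}
\item A \emph{leaf}.
\item An \emph{introduce node}, with one child $s$, where $B_t$ is $B_s$ with one
  element added.
\item A \emph{forget node}, with one child $s$, where $B_t$ is $B_s$ with one
  element removed.
\item An \emph{equation node}, with one child $s$, where $B_t=B_s$.
\item A \emph{join node}, with children $s_1,s_2$, where $B_t=B_{s_1}=B_{s_2}$.
\end{itemize}
We also require that the equation nodes are $N$ distinct nodes $t_1,\dotsc,t_N$
with $S_m\subset B_{t_m}$.

Fix a nice decomposition. Traverse it depth first, visiting $s_1$ before $s_2$,
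and renumber the equations in the order in which we leave their nodes. Let
$\alpha_t$ and $\beta_t$ be the numbers of equations that have been numbered when
we enter and when we leave $t$. Then $t_m$ lies in the subtree rooted at $t$ if
and only if $\alpha_t<m\leq\beta_t$. We choose $\omega$ after this renumbering,
and allow $\Lambda$ to depend on the decomposition.

\begin{definition}\label{D:atlas}
An \emph{atlas} assigns to each node $t$ a type $\tau_t$ on $B_t$, whose gaps
have distinct ranks in $\{1,\dotsc,N\}$, subject to three conditions.
\begin{enumerate}
\item If $s$ and $t$ are adjacent and $B_s\subseteq B_t$, then
  $\tau_s=\tau_t|_{B_s}$, with the induced ranks.
\item The type $\tau_{t_m}|_{S_m}$ is admissible and its gap has rank $m$.
\item For each $m$, the set $T_m$ of nodes at which rank $m$ occurs is connected.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:glue}
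Suppose that we are given generic configurations on the bags which agree under
restriction at adjacent nodes, and that the one at $t_m$ satisfies the $m$th
tropical equation for each $m$. Then they are the restrictions of exactly one
tropical solution.
\end{lemma}

\begin{proof}
We build a configuration on $V$ by starting with the root bag and descending the
decomposition. A new element $v$ appears only when we pass from a forget node $t$
to its child. At that moment we have a configuration on a set $W\supseteq B_t$
with $v\notin W$, and one on $B_t\cup\{v\}$. They agree on $B_t$.

Consider first a cross-ratio system. The tree on $B_t$ is a subtree of the tree
on $W$, and the leg $v$ is attached to this subtree at a point $p$. Attaching $v$
at $p$ to the tree on $W$ gives a common extension. In any common extension, $v$
is attached at a point whose nearest point in the subtree is $p$. If $p$ is not a
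vertex of the tree on $W$, then the extension is unique. If $p$ is a vertex, then
the extension that we have constructed is not generic.

For a distance system there is a unique shift by $c$ that makes the two pairs of
dendrograms agree on $B_t$. We then apply the same construction to both
dendrograms, with the same conclusion.

In the end we obtain a tropical solution. It is generic, and hence so are all of
its restrictions. The extension was therefore unique at every step.
\end{proof}

\begin{proposition}\label{P:atlas}
Restriction to the bags is a bijection from ranked types to atlases.
\end{proposition}

\begin{proof}
Suppose that we have types with distinct ranks satisfying (1) and (2). Form a
linear system with one unknown length for each gap at each node. For each edge of
the decomposition, we require every gap in the smaller bag to be the sum of its
parts in the larger bag, where either bag may serve as the smaller if they are
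equal. At $t_m$, we require the parts of the gap of $\tau_{t_m}|_{S_m}$ to sum to
$\omega_m$.

Sort these equations by the largest rank $m$ of their unknowns. There is one
equation of rank $m$ for each edge of the forest $T_m$, and it expresses the
difference of the two unknowns of rank $m$ at its ends through unknowns of lower
rank. There is one more equation, which determines the unknown of rank $m$ at
$t_m$ from those of lower rank. We may therefore solve the system by induction on
$m$. It is always consistent, and it has one free parameter for each $m$ and each
component of $T_m$ that does not contain $t_m$.

Now restrict a ranked type to the bags. The ranks in a bag are distinct, as
different gaps have disjoint sets of parts, and (1) and (2) hold. The
corresponding tropical solution gives a positive solution of the linear system.
If (3) failed, there would be infinitely many positive solutions. By
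Lemma~\ref{L:glue} there would then be infinitely many tropical solutions, which
is false. So we obtain an atlas. This atlas determines the lengths in every bag,
and by Lemma~\ref{L:glue} it determines the tropical solution. Hence restriction
is injective.

Conversely, the linear system of an atlas has a unique solution. In it, each gap
of rank $m$ has length $\omega_m$ plus a fixed integer combination of
$\omega_1,\dotsc,\omega_{m-1}$. As there are finitely many atlases, for large
$\Lambda$ this length lies between $\omega_m/2$ and $2\omega_m$. By
Lemma~\ref{L:glue} these configurations come from a tropical solution, and by the
estimate in Proposition~\ref{P:ranked} its ranks restrict to those of the atlas.
\end{proof}

\subsection{Colorings}

In an atlas, give a gap of rank $m$ at the node $t$ the color
\[
   -\ \text{ if } m\leq\alpha_t,\qquad
   0\ \text{ if } \alpha_t<m\leq\beta_t,\qquad
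   +\ \text{ if } m>\beta_t.
\]
We order the colors by $-<0<+$. A \emph{state} on a bag is a type together with a
color for each gap. Given states on two nested bags whose types agree under
restriction, call a gap in the larger bag \emph{dominant} if it is a part of a
gap in the smaller bag and its color is strictly greater than the colors of the
other parts of that gap.

\begin{definition}\label{D:coloring}
A \emph{coloring} assigns a state to each node, so that the types agree under
restriction at adjacent nodes and the following rules hold.
\begin{enumerate}
\item[(L)] At a leaf, no gap has color $0$.
\item[(I)] At an introduce node $t$, each gap at the child has the greatest color
  of its parts, and every gap at $t$ of color $0$ is dominant.
\item[(F)] At a forget node $t$, each gap at $t$ has the greatest color of its
  parts, and every gap at the child of color $-$ or $+$ is dominant.
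\item[(E)] At $t=t_m$, the type $\tau_t|_{S_m}$ is admissible and exactly one
  part of its gap has color $+$ at the child. This part has color $0$ at $t$.
  All other gaps have the same color at $t$ as at the child.
\item[(J)] At a join node $t$, the colors of each gap at $(t,s_1,s_2)$ are one of
\[
   (-,-,-),\qquad (0,0,-),\qquad (0,+,0),\qquad (+,+,+).
\]
\item[(R)] At the root, every gap has color $0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{P:coloring}
Replacing ranks by colors is a bijection from atlases to colorings.
\end{proposition}

\begin{proof}
Start with an atlas. Rules (L), (E), (J), and (R) follow from the definitions of
$\alpha_t$ and $\beta_t$, conditions (1) and (2), and the distinctness of the
ranks. An introduce or forget node has the same $\alpha$ and $\beta$ as its
child, which gives the first halves of (I) and (F).

Let $t$ be an introduce node and let $\gamma$ be a gap at $t$ with color $0$ and
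rank $m$. Then $t_m$ lies below $t$, so rank $m$ occurs at the child, by (3).
Thus $\gamma$ is the part of largest rank of a gap at the child. By the same
argument no other part of that gap has color $0$, so $\gamma$ is dominant.

Let $t$ be a forget node and let $\gamma$ be a gap at the child with color $\pm$
and rank $m$. Now $t_m$ lies outside the subtree rooted at $t$, so rank $m$
occurs at $t$. Again $\gamma$ is the part of largest rank of a gap, no other part
of that gap has color $\pm$, and $\gamma$ is dominant. Hence we obtain a
coloring.

Conversely, take a coloring. We construct the ranks in two passes. By condition
(1) and the preceding paragraphs, each assignment that we make is forced in any
atlas with these colors, so there is at most one such atlas.

The first pass goes from the leaves to the root. It gives the gaps of color $0$
at each node $t$ distinct ranks in $(\alpha_t,\beta_t]$.
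\begin{itemize}
\item At a leaf there is nothing to do.
\item At an introduce node, such a gap is the dominant part of a gap of color $0$
  at the child, and it receives the rank of that gap.
\item At a forget node, all parts of such a gap have color $0$, since a part of
  color $-$ could not be dominant. The gap receives the largest of their ranks.
\item At $t_m$, the gap that changes color receives rank $m=\beta_{t_m}$, and the
  others keep their ranks from the child.
\item At a join node, such a gap has color $0$ at exactly one child, and it keeps
  its rank from that child.
\end{itemize}
In each case the ranks remain distinct and in the stated interval.

The second pass goes from the root to the leaves. It ranks the remaining gaps, so
that all ranks at each node are distinct and induce the given colors. By (R)
there is nothing to do at the root. Suppose that $t$ is finished and that $s$ is
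a child of $t$.
\begin{itemize}
\item If $t$ is an introduce node, give each gap at $s$ the largest rank of its
  parts. For a gap of color $0$ this agrees with the first pass, since its other
  parts have color $-$ and so have rank at most $\alpha_t$.
\item If $t$ is a forget node, a gap at $s$ of color $\pm$ is the dominant part
  of a gap at $t$ of the same color, and it receives the rank of that gap. The
  other parts have smaller colors and hence smaller ranks.
\item If $t$ is an equation node or a join node, copy the ranks from $t$. By (E)
  and (J), this agrees with the first pass and induces the given colors at $s$.
\end{itemize}
In each case the ranks at $s$ are distinct and condition (1) holds for $s$
and~$t$.

Condition (2) follows from (E). For (3), suppose that rank $m$ occurs at a node
$t\neq t_m$. If its color is $0$, then it was copied from the child whose subtree
contains $t_m$. Otherwise $t_m$ lies outside the subtree rooted at $t$, and the
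rank was copied from the parent. In both cases rank $m$ occurs at the next node
on the path from $t$ to $t_m$. Thus $T_m$ is connected.
\end{proof}

\subsection{The algorithm}

For a node $t$ and a state $\sigma$ on $B_t$, let $c_t(\sigma)$ be the number of
assignments of states to the subtree rooted at $t$ which take the value $\sigma$
at $t$ and satisfy all conditions of Definition~\ref{D:coloring} except (R). We
call $c_t$ the \emph{table} at $t$.

\begin{proof}[Proof of Theorem~$\ref{T:main}$]
Korhonen's algorithm~\cite{Ko} finds a tree decomposition of width at most $2k+1$
in time $2^{O(k)}n$. Add three fixed elements to every bag. The standard
refinement~\cite[Ch.~7]{Cy}, keeping these three elements in all bags and
inserting the equation nodes, gives a nice decomposition with $O(kn)$ nodes and
bags of size at most $b:=2k+5$.

On a set of at most $b$ elements there are at most $(2b)^b$ trivalent trees.
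There are at most $b^{2b}$ binary dendrograms up to the order of their heights,
and the levels of two of them interleave in at most $4^b$ ways. A type has fewer
than $2b$ gaps. Each bag therefore has $2^{O(k\log k)}$ states, and these are
easily listed.

At a leaf, $c_t(\sigma)$ is $1$ if (L) holds and is $0$ otherwise. At a node with
one child or with two children we have, respectively,
\begin{equation}\label{Eq:DP}
   c_t(\sigma)\ =\ \sum_{\sigma'}c_s(\sigma')
   \qquad\text{or}\qquad
   c_t(\sigma)\ =\ \sum_{\sigma_1,\sigma_2}c_{s_1}(\sigma_1)\,c_{s_2}(\sigma_2),
\end{equation}
where the sums run over the states that the rule at $t$ allows with $\sigma$.
Each table is thus computed from those of its children with $2^{O(k\log k)}$
operations. By Propositions~\ref{P:ranked}, \ref{P:atlas},
and~\ref{P:coloring}, the degree is the sum of the entries of the table at the
root over the states satisfying (R). No entry exceeds the number of all
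assignments of states to nodes, which is $2^{O(nk^2\log k)}$.

For the spherical Laman number, replace each vertex $v$ in each bag by $v$ and
$v'$. This shows that the associated cross-ratio system has treewidth at most
$2k+1$.
\end{proof}

\section{Some consequences of the algorithm}

A planar graph with $n$ vertices has treewidth $O(\sqrt n)$, by the separator
theorem of Lipton and Tarjan~\cite{LT}. Theorem~\ref{T:main} then gives the
following.

\begin{corollary}
The Laman number and the spherical Laman number of a planar Laman graph with $n$
vertices can be computed in time $2^{O(\sqrt n\log n)}$.
\end{corollary}

We next give a bilinear formula like those of~\cite{GEL,GGLS} for separating sets
of any size. A \emph{piece} is a finite set with a list of pairs, or of
quadruples, of any length. Given a subset $S$ with at least three elements,
choose a nice decomposition of the piece with root bag $S$. One always exists, as
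we may begin with the whole set as a leaf, pass through the equation nodes, and
then forget the elements outside $S$. The rules of Definition~\ref{D:coloring} do
not mention ranks, so the table at this root is defined without reference to any
larger system. Call it a table of the piece on $S$.

\begin{corollary}[Gluing formula]
Suppose that a system is the union of two pieces which partition its equations
and whose sets meet in $S$, where $|S|=b\geq3$. Let $c_1$ and $c_2$ be tables of
the pieces on $S$. Then the degree of the system is
\[
   \sum_{\tau}\ \sum_{I}\ c_1(\sigma_{\tau,I})\;c_2(\sigma'_{\tau,I}),
\]
where $\tau$ runs over the types on $S$ and $I$ runs over the sets of gaps of
$\tau$. The state $\sigma_{\tau,I}$ has color $0$ on $I$ and $+$ elsewhere, and
$\sigma'_{\tau,I}$ has color $-$ on $I$ and $0$ elsewhere. The sum has
$2^{O(b\log b)}$ terms.
\end{corollary}

\begin{proof}
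Make the two roots the children of a join node, and apply (J) and (R)
to~\eqref{Eq:DP}.
\end{proof}

Graphs with many realizations are often built by repeating a small
piece~\cite{BoSt}. Let $P$ be a piece with a left and a right boundary, each an
ordered set of $b\geq3$ elements. Glue $j$ copies of $P$ in a row, identifying
the right boundary of each with the left boundary of the next, and attach a fixed
piece along the boundary at each end. Suppose that the result is a system for
every $j\geq0$, and let $d_j$ be its degree.

\begin{corollary}
The series $\sum_{j\geq0}d_jx^j$ is a rational function. The numbers $d_j$
satisfy a linear recurrence with integer coefficients of order
$2^{O(b\log b)}$, whatever the size of $P$.
\end{corollary}

\begin{proof}
Decompose $P$ by a path that starts at its left boundary, introduces its other
elements, passes through its equation nodes, and forgets down to its right
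boundary. By~\eqref{Eq:DP}, this path multiplies a table by a fixed nonnegative
integer matrix $M$ of size $2^{O(b\log b)}$. Thus $d_j=u^TM^jv$ for vectors $u$
and $v$ that depend only on the end pieces. Both claims follow from the
Cayley--Hamilton theorem.
\end{proof}

We do not know whether the factor $\log k$ can be removed from the exponent in
Theorem~\ref{T:main}.

\end{document}
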